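\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mov}{\overline{\operatorname{Mov}}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}

\title{Termination of flips for varieties with many differential forms}
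\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove, in every dimension, that all Minimal Model Programs for a $\Q$-factorial projective klt pair terminate if a tensor power of the cotangent sheaf, twisted by a canonical multiple of either sign and by boundary components, contains an ample line bundle. More generally, an infinite sequence of flips can only start on a variety whose cotangent sheaf is semistable of slope zero for a non-zero movable curve class. If there is no such class, the pair has only finitely many Minimal Model Programs. This applies, for instance, to manifolds with big tangent bundle, and to varieties fibred over a base of general type whose anticanonical class is big on the general fibre.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this paper is to show that differential forms with pluricanonical coefficients force the Minimal Model Program (MMP) to terminate, whichever extremal rays are chosen along the way. The results hold in all dimensions and do not assume termination or abundance in lower dimensions.

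Given a $\Q$-factorial projective klt pair $(X,\Delta)$, the MMP performs flips and divisorial contractions until it reaches a minimal model or a Mori fibre space. The steps exist by \cite{BCHM}. This left two central conjectures: \emph{abundance}, which says that minimal models are good, and \emph{termination}, which says that every sequence of steps is finite. Lazi\'c and Peternell \cite{LP18} attacked the first one through sections of the sheaves $\Omega_X^{[q]}\otimes\OO_X(mK_X)$, and a general proof of abundance has recently been announced in \cite{Ope26a}. We are concerned with the second conjecture.

\medskip

Here is a summary of earlier work. Termination is known in dimension three \cite{Sho85,Kaw92}. In dimension four, the results of \cite{KMM87,AHK07,Bir07} have recently been extended to all log canonical pairs with rational boundary \cite{Ope26b}. Sequences consisting only of $K$-flips and starting from a Gorenstein terminal variety of dimension at most six are treated in \cite{Dif26}. In arbitrary dimension, Shokurov \cite{Sho04} reduced termination to two conjectures on minimal log discrepancies. One of them, lower semicontinuity, was proved by Landi \cite{Lan26}; the other, the ascending chain condition, is open. Han, Qi and Zhuang \cite{HQZ25} discovered that local volumes stay bounded away from zero in an MMP if $\Delta$ or $K_X+\Delta$ is big, and Hashizume \cite{Has26} proved termination in this case.

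Outside of that case, the inductive method of Birkar \cite{Bir07} needs an effective divisor in the class $K_X+\Delta$. It is therefore not available for the canonical class of a uniruled manifold.

\medskip

Our starting point is that the sheaves considered in \cite{LP18} can take over the role of a big boundary. By the extension theorem of \cite{GKKP11}, the divisor of a differential form cannot become arbitrarily singular in the course of an MMP. This holds although the divisor is not part of the boundary, and although we know nothing about its sign on the contracted curves.

\subsection*{Termination}

We write $X_{\mathrm{reg}}$ for the smooth locus of $X$.

\begin{thmA}\label{thm:A}
Let $(X,\Delta)$ be a $\Q$-factorial projective klt pair. Assume that there are integers $p\geq0$ and $m\in\Z$, an integral divisor $B$ supported on $\Supp\Delta$ and an ample Cartier divisor $A$ such that
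\begin{equation}\label{eq:forms}
H^0\big(X_{\mathrm{reg}},(\Omega^1_X)^{\otimes p}\otimes\OO_X(mK_X+B-A)\big)\neq0.
\end{equation}
Then every $(K_X+\Delta)$-MMP terminates, and there are only finitely many such programmes.
\end{thmA}

The case $p=0$ already contains all pairs for which one of $\Delta$, $K_X+\Delta$ and $-K_X$ is big. For $p>0$, no linear combination of $K_X$ and the components of $\Delta$ has to be big, see Example \ref{exa:product}.

\subsection*{Semistability}

Theorem \ref{thm:A} comes from a statement about all klt pairs. A class $\gamma\in N_1(X)_\R$ is \emph{movable} if it is non-negative on all effective divisors. We call a non-zero movable class $\gamma$ \emph{neutral} for $(X,\Delta)$ if
\begin{enumerate}
\item[(a)] $K_X\cdot\gamma=0$, and $\Gamma\cdot\gamma=0$ for each component $\Gamma$ of $\Delta$;
\item[(b)] the sheaf $\Omega_X^{[1]}$ is slope semistable with respect to $\gamma$;
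\item[(c)] $D\cdot\gamma=0$ for some non-zero class $D$ in the closed cone $\Mov(X)$ of movable divisors.
\end{enumerate}
Conditions (a) and (b) say that, as far as slopes with respect to $\gamma$ are concerned, $X$ looks like a Calabi-Yau variety.

\begin{thmA}\label{thm:B}
Let $(X,\Delta)$ be a $\Q$-factorial projective klt pair without neutral classes. Then:
\begin{enumerate}
\item[\rm (i)] there is an ample $\Q$-divisor $\Theta\geq0$ such that $(X,\Delta+\Theta)$ is klt, and every sequence of flips and divisorial contractions for $K_X+\Delta$ is also one for $K_X+\Delta+\Theta$;
\item[\rm (ii)] every $(K_X+\Delta)$-MMP terminates;
\item[\rm (iii)] there are only finitely many $(K_X+\Delta)$-MMPs, including the choice of a final Mori fibration. In particular, $X$ has only finitely many $(K_X+\Delta)$-negative extremal rays.
\end{enumerate}
\end{thmA}

Thus any counterexample to the termination of klt flips has a cotangent sheaf which is semistable of slope zero for some non-zero movable class. Part (i) is the core of the paper. Part (ii) follows from it by \cite{Has26}.

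\subsection*{Uniruled varieties}

The next result gives two geometric situations in which \eqref{eq:forms} holds. In both, the assumption concerns $X$ alone and the klt boundary is arbitrary.

\begin{thmA}\label{thm:C}
Let $(X,\Delta)$ be a $\Q$-factorial projective klt pair. The conclusions of Theorem \ref{thm:B} hold if either
\begin{enumerate}
\item[\rm (i)] there are a resolution $\mu\colon X'\to X$ and a fibration $f\colon X'\to T$ onto a projective manifold of general type such that $-\mu^*K_X$ is $f$-big, or
\item[\rm (ii)] $X$ is smooth and $\bigwedge^qT_X$ is big for some $q\geq1$.
\end{enumerate}
\end{thmA}

We do not prove the termination conjecture in general. The method gives nothing when a neutral class exists, and then (i) and (iii) of Theorem \ref{thm:B} can fail, see Remark \ref{rem:limits}.

\subsection*{Sketch of the proof}

Take $\Delta=0$, and let $X\dashrightarrow Y$ be a sequence of steps of the MMP. We call a divisor on $X$ \emph{controlled} if its order along any divisorial valuation $E$ grows, on passing from $X$ to $Y$, by at most a constant times the log discrepancy $A_Y(E)$. The constant must not depend on $Y$ or $E$. The divisors $\pm K_X$ are controlled because discrepancies increase.

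The main point is that the divisor of any rational differential form $\eta$ is controlled. Indeed, the order of $\eta$ itself along $E$ does not depend on the model, so it can be bounded from above on $X$. The extension theorem, applied on a cyclic cover of $Y$, bounds the same number from below in terms of the divisor of $\eta$ on $Y$.

If there is no neutral class, a separation argument now shows that an ample divisor $H$ is controlled. Counting sections of multiples of $H$, an idea which we take from \cite{HQZ25}, bounds the local volumes of $Y$ from below. By the work of Xu and Zhuang, this bounds Cartier indices and minimal log discrepancies. Hence each step raises some bounded log discrepancy by a definite amount. Using once more that $H$ is controlled, we bound the ratio of the degrees of $H$ and $-K$ on the contracted ray. So all steps are $(K+\varepsilon H)$-negative for a single $\varepsilon>0$.

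\subsection*{Outline of the paper}

Section \ref{sec:prelim} contains two elementary lemmas and the results which we quote. Controlled divisors are introduced in Section \ref{sec:control}, and the estimate for differential forms is proved in Section \ref{sec:forms}. In Section \ref{sec:ample} we prove Theorem \ref{thm:B}(i). The proofs of Theorems \ref{thm:A} and \ref{thm:B} are completed in Section \ref{sec:termination}, in a relative form. Theorem \ref{thm:C} and examples are in Section \ref{sec:uniruled}.

\section{Preliminaries}\label{sec:prelim}

The ground field is $\C$, boundaries are effective $\Q$-divisors, and resolutions are projective. We follow the terminology of \cite{KM98}. If $E$ is a prime divisor over $X$, then $A_{X,\Delta}(E)$ is its log discrepancy, and $A_X(E)=A_{X,0}(E)$. For an $\R$-Cartier $\R$-divisor $D$, not necessarily effective, $\ord_E(D)$ is the coefficient of $E$ in the pullback of $D$.

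\begin{lem}\label{lem:order}
Let $(X,\Delta)$ be a projective klt pair of dimension $n$, let $\mu\colon X'\to X$ be a log resolution, and let $H'$ be very ample on $X'$. There is a constant $c>0$ such that
$$1\leq A_{X'}(E)\leq c\,A_{X,\Delta}(E)\quad\text{and}\quad \ord_E(G)\leq c\,(G\cdot H'^{\,n-1})\,A_{X,\Delta}(E)$$
for all prime divisors $E$ over $X$ and all $\R$-divisors $G\geq0$ on $X'$.
\end{lem}

\begin{proof}
Write $K_{X'}+\Delta'=\mu^*(K_X+\Delta)$, and choose $0<\delta\leq1$ such that all coefficients of $\Delta'$ are at most $1-\delta$. The pair $(X',\Supp\Delta')$ is log canonical, so $\ord_E(\Delta')\leq(1-\delta)A_{X'}(E)$. Hence $A_{X,\Delta}(E)\geq\delta A_{X'}(E)$. The multiplicity of $G$ at any point is at most $G\cdot H'^{\,n-1}$. On a smooth variety the log canonical threshold is at least the reciprocal of the multiplicity, so $\ord_E(G)\leq(G\cdot H'^{\,n-1})A_{X'}(E)$. We may take $c=1/\delta$.
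\end{proof}

In particular, if $G$ is a fixed $\R$-Cartier $\R$-divisor on $X$ or on $X'$, then
\begin{equation}\label{eq:fixed}
\sup_E\frac{|\ord_E(G)|}{A_{X,\Delta}(E)}<\infty.
\end{equation}
To see this, apply the lemma to the positive and negative parts of $G$ on $X'$.

\begin{lem}\label{lem:smith}
Let $R$ be a discrete valuation ring with uniformiser $u$, and let $M\subseteq N$ be free $R$-modules of the same finite rank. If $N/M$ has length $\ell$, then $u^\ell\bigwedge^qN\subseteq\bigwedge^qM$ for all $q$.
\end{lem}

\begin{proof}
There is a basis $(e_i)$ of $N$ such that $(u^{\ell_i}e_i)$ is a basis of $M$, where $\ell_i\geq0$ and $\sum\ell_i=\ell$. The sum of any $q$ of the numbers $\ell_i$ is at most $\ell$.
\end{proof}

\subsection{Models}\label{subsec:models}

Until the end of Section \ref{sec:termination} we fix a $\Q$-factorial projective klt pair $(X,\Delta)$ of dimension $n$ and a morphism $\pi\colon X\to U$ to a projective variety. In the introduction, $U$ is a point.

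An \emph{MMP over $U$} is a $(K_X+\Delta)$-MMP all of whose contractions are morphisms over $U$. A \emph{model} is the composite $\varphi\colon X\dashrightarrow Y$ of a finite, possibly empty, sequence of flips and divisorial contractions of an MMP over $U$. We write $D_Y=\varphi_*D$. The variety $Y$ is $\Q$-factorial and projective, and by \cite[Lemma 3.38]{KM98} we have
\begin{equation}\label{eq:mono}
0<A_{X,\Delta}(E)\leq A_{Y,\Delta_Y}(E)\leq A_Y(E)\quad\text{for all }E.
\end{equation}

The following theorem is due to Hashizume \cite{Has26}. It can also be obtained by combining \cite[Theorem 1.1]{HQZ25} and \cite{Lan26} with the argument of \cite{Sho04}. We use it only in Section \ref{sec:termination}.

\begin{thm}\label{thm:big}
Let $(Y,\Xi)$ be a $\Q$-factorial projective klt pair such that $\Xi$ is big. Then every $(K_Y+\Xi)$-MMP terminates.
\end{thm}

\subsection{Reflexive differentials and slopes}

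Let $\Omega_Y^{[q]}=(\bigwedge^q\Omega_Y^1)^{**}$. Its sections are the rational $q$-forms without poles along prime divisors of $Y$. We need the extension theorem \cite[Theorem 1.4]{GKKP11}.

\begin{thm}\label{thm:GKKP}
Let $Y$ be a quasi-projective klt variety. Then every section of $\Omega_Y^{[q]}$ pulls back to a regular form on every log resolution of $Y$.
\end{thm}

For a movable class $\gamma$, the slope of a non-zero torsion-free sheaf $\mathcal F$ on $X$ is $c_1(\mathcal F)\cdot\gamma/\operatorname{rk}\mathcal F$. The sheaf is \emph{$\gamma$-semistable} if no non-zero subsheaf has larger slope. This notion was studied in \cite{CP11}, and the next statement is part of \cite[Theorem 4.2]{GKP16}.

\begin{thm}\label{thm:tensor}
Let $\gamma$ be a movable class on a normal $\Q$-factorial projective variety. Then the reflexive tensor product of two $\gamma$-semistable torsion-free sheaves is $\gamma$-semistable.
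\end{thm}

\begin{dfn}\label{dfn:neutral}
Let $V\subseteq N^1(X)_\R$ be the subspace spanned by $K_X$, the components of $\Delta$, and $\pi^*N^1(U)_\R$. A non-zero movable class $\gamma$ is \emph{neutral over $U$} if $V\cdot\gamma=0$, the sheaf $\Omega_X^{[1]}$ is $\gamma$-semistable, and $D\cdot\gamma=0$ for some $0\neq D\in\Mov(X)$.
\end{dfn}

\subsection{Local volumes}

Let $y$ be a closed point of an $n$-dimensional klt variety $Y$, and let $v$ be a real valuation centred at $y$. Put $\mathfrak a_\lambda(v)=\{h\in\OO_{Y,y}\mid v(h)\geq\lambda\}$ and
$$\vol(v)=\limsup_{\lambda\to\infty}\frac{\dim_\C\OO_{Y,y}/\mathfrak a_\lambda(v)}{\lambda^n/n!}.$$
The \emph{local volume} $\hvol(y,Y)$, introduced by Li \cite{Li18}, is the infimum of $A_Y(v)^n\vol(v)$ over all such $v$ with $A_Y(v)<\infty$. The two parts of the following theorem come from \cite[Corollary 1.4]{XZ21} and \cite[Theorem 1.3]{XZ24}; see \cite[\S2.3]{HQZ25} for this formulation.

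\begin{thm}\label{thm:XZ}
Given $n$ and $v_0>0$, there are positive integers $r$ and $a$ with the following property. Let $Y$ be a $\Q$-factorial klt variety of dimension $n$ such that $\hvol(y,Y)\geq v_0$ for all closed points $y$. Then:
\begin{enumerate}
\item[\rm (i)] $rD$ is Cartier for every integral Weil divisor $D$ on $Y$;
\item[\rm (ii)] every closed point of $Y$ is the centre of a prime divisor $E$ over $Y$ with $A_Y(E)\leq a$.
\end{enumerate}
\end{thm}

\section{Controlled divisors}\label{sec:control}

For a model $\varphi\colon X\dashrightarrow Y$, a prime divisor $E$ over $X$ and an $\R$-divisor $D$ on $X$, set
$$d_Y(E,D)=\ord_E(D_Y)-\ord_E(D).$$
This is linear in $D$. If $\alpha\colon W\to X$ and $\beta\colon W\to Y$ form a common resolution, we write $\varphi^*=\alpha_*\beta^*$. As $\varphi$ extracts no divisors, every $\alpha$-exceptional divisor is $\beta$-exceptional. Therefore $\varphi_*=\beta_*\alpha^*$, and $\varphi_*\varphi^*$ is the identity.

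\begin{lem}\label{lem:d}
In this situation:
\begin{enumerate}
\item[\rm (i)] if $D$ is nef, then $d_Y(E,D)\geq0$;
\item[\rm (ii)] $d_Y(E,D)$ and the numerical class of $D_Y$ depend only on the numerical class of $D$;
\item[\rm (iii)] if $N$ is a non-zero nef class on $Y$, then $0\neq\varphi^*N\in\Mov(X)$ and $d_Y(E,\varphi^*N)\leq0$;
\item[\rm (iv)] $d_Y(E,K_X)=A_X(E)-A_Y(E)$ and $d_Y(E,K_X+\Delta)=A_{X,\Delta}(E)-A_{Y,\Delta_Y}(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $E$ lies on $W$. Then $d_Y(E,D)$ is the coefficient of $E$ in the $\beta$-exceptional divisor $G=\beta^*D_Y-\alpha^*D$. If $D$ is nef, then $-G$ is $\beta$-nef, so $G\geq0$ by the negativity lemma. This is (i). If $D\equiv0$, we apply this to $\pm D$ and get $G=0$, which gives (ii).

For $D=\varphi^*N$, the divisor $G=\beta^*N-\alpha^*\alpha_*\beta^*N$ is $\alpha$-exceptional and $\alpha$-nef, hence $G\leq0$. The class $\varphi^*N$ is non-zero because its pushforward is $N$. If $N$ is very ample, then $|\varphi^*N|$ has no fixed divisor. Taking multiples and limits proves (iii). Part (iv) is the definition of discrepancies.
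\end{proof}

\begin{dfn}
A class $D\in N^1(X)_\R$ is \emph{controlled} if there is a constant $c>0$ such that
$$d_Y(E,D)\leq c\,A_Y(E)$$
for all models $Y$ and all prime divisors $E$ over $X$. The controlled classes form a convex cone $\mathcal C\subseteq N^1(X)_\R$ containing $0$.
\end{dfn}

The condition is one-sided. It uses the log discrepancy of $Y$ without its boundary, and this is what makes the components of $\Delta$ controlled.

\begin{lem}\label{lem:V}
The cone $\mathcal C$ contains $-D$ for every $\R$-divisor $D\geq0$, and it contains the subspace $V$.
\end{lem}

\begin{proof}
If $D\geq0$, then $D_Y\geq0$, so $d_Y(E,-D)\leq\ord_E(D)$. Thus $-D\in\mathcal C$ by \eqref{eq:fixed} and \eqref{eq:mono}.

The same two formulas show that $A_X(E)=A_{X,\Delta}(E)+\ord_E(\Delta)$ is at most a constant times $A_Y(E)$. Hence $\pm K_X\in\mathcal C$ by Lemma \ref{lem:d}(iv). If $\Gamma$ is a component of $\Delta$ with coefficient $\delta>0$, then
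$$\delta\,d_Y(E,\Gamma)\leq\delta\ord_E(\Gamma_Y)\leq\ord_E(\Delta_Y)=A_Y(E)-A_{Y,\Delta_Y}(E)<A_Y(E).$$
So $\Gamma\in\mathcal C$, and we already know that $-\Gamma\in\mathcal C$. Finally, $d_Y(E,\cdot)$ vanishes on pullbacks from $U$.
\end{proof}

\section{Differential forms}\label{sec:forms}

Let $\eta$ be a non-zero rational $q$-form on $X$, with $1\leq q\leq n$. Let $E$ be a prime divisor over $X$, with valuation ring $\OO_E$ and uniformiser $t$. The module $\Omega^q_{\OO_E/\C}$ is free, and we define
$$o_E(\eta)=\max\big\{k\in\Z\ \big|\ \eta\in t^k\,\Omega^q_{\OO_E/\C}\big\}.$$
This integer depends only on $\eta$ and on the valuation. For a normal variety $Y$ birational to $X$, put
$$\dv_Y(\eta)=\sum_{P}o_P(\eta)P,$$
where $P$ runs over the prime divisors on $Y$. Multiplication by $\eta$ identifies $\OO_Y(\dv_Y(\eta))$ with the saturated rank one subsheaf of $\Omega_Y^{[q]}$ which is generically spanned by $\eta$. If $Y$ is a model, then $\dv_Y(\eta)$ is the pushforward of $\dv_X(\eta)$.

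The first estimate holds on all models at once, with no constant depending on the singularities.

\begin{lem}\label{lem:lower}
Let $Y$ be a $\Q$-factorial projective klt variety birational to $X$. Then
$$\ord_E\big(\dv_Y(\eta)\big)<o_E(\eta)+1\quad\text{for all }E.$$
\end{lem}

\begin{proof}
Replace $Y$ by an affine neighbourhood of the generic point of the centre of $E$ on which $k\dv_Y(\eta)=\dv(f)$, for a positive integer $k$ and a rational function $f$. Let $g$ be a $k$-th root of $f$ in an algebraic closure of $\C(Y)$, and let $\nu\colon\widetilde Y\to Y$ be the normalisation of $Y$ in the field $\C(Y)(g)$.

The order of $f$ along each prime divisor of $Y$ is divisible by $k$, so $\nu$ is \'etale in codimension one. It follows that $\widetilde Y$ is klt \cite[Proposition 5.20]{KM98}, and that
$$\dv_{\widetilde Y}(\nu^*\eta)=\nu^*\dv_Y(\eta)=\dv(g).$$
Thus $g^{-1}\nu^*\eta$ is a section of $\Omega^{[q]}_{\widetilde Y}$. Choose a prime divisor $\widetilde E$ over $\widetilde Y$ which lies above $E$, and let $e$ be the ramification index. By Theorem \ref{thm:GKKP}, the form $g^{-1}\nu^*\eta$ has no pole along $\widetilde E$. In other words,
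\begin{equation}\label{eq:ext}
o_{\widetilde E}(\nu^*\eta)\geq\ord_{\widetilde E}(g)=e\ord_E\big(\dv_Y(\eta)\big).
\end{equation}

Now consider the inclusion of free $\OO_{\widetilde E}$-modules
$$M=\Omega^1_{\OO_E/\C}\otimes\OO_{\widetilde E}\subseteq N=\Omega^1_{\OO_{\widetilde E}/\C}.$$
By the ramification formula, $N/M$ has length $e-1$. The order of $\nu^*\eta$ with respect to the lattice $\bigwedge^qM$ is $e\,o_E(\eta)$. Lemma \ref{lem:smith} therefore gives
$$o_{\widetilde E}(\nu^*\eta)\leq e\,o_E(\eta)+e-1.$$
We combine this with \eqref{eq:ext} and divide by $e$.
\end{proof}

The second estimate takes place on the fixed variety $X$.

\begin{lem}\label{lem:upper}
There is a constant $c>0$, depending on $\eta$, such that $o_E(\eta)+1\leq c\,A_{X,\Delta}(E)$ for all $E$.
\end{lem}

\begin{proof}
Let $X'\to X$ be a log resolution of $(X,\Delta)$. Choose a line bundle $\mathcal L$ on $X'$ such that $(\Omega^q_{X'})^*\otimes\mathcal L$ is globally generated. Then there is a homomorphism $\sigma\colon\Omega^q_{X'}\to\mathcal L$ with $\sigma(\eta)\neq0$. Let $G$ be the divisor of the rational section $\sigma(\eta)$.

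The inclusion $\Omega^1_{X'}\otimes\OO_E\subseteq\Omega^1_{\OO_E/\C}$ has colength $\ell=A_{X'}(E)-1$, the order of the Jacobian along $E$. By Lemma \ref{lem:smith} we have $\eta\in t^{o_E(\eta)-\ell}\,\Omega^q_{X'}\otimes\OO_E$. Applying $\sigma$ yields $\ord_E(G)\geq o_E(\eta)-\ell$, that is,
$$o_E(\eta)+1\leq\ord_E(G)+A_{X'}(E).$$
The claim follows from \eqref{eq:fixed} and Lemma \ref{lem:order}.
\end{proof}

\begin{thm}\label{thm:forms}
For every non-zero rational $q$-form $\eta$, the divisor $\dv_X(\eta)$ is controlled.
\end{thm}

\begin{proof}
For every model $Y$, Lemma \ref{lem:lower} gives
$$d_Y\big(E,\dv_X(\eta)\big)<o_E(\eta)+1-\ord_E\big(\dv_X(\eta)\big).$$
The right hand side does not involve $Y$. It is at most a constant times $A_{X,\Delta}(E)$ by Lemma \ref{lem:upper} and \eqref{eq:fixed}. We conclude by \eqref{eq:mono}.
\end{proof}

The connection with semistability is the following.

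\begin{lem}\label{lem:semistable}
Let $\gamma$ be a movable class with $K_X\cdot\gamma=0$. If $\dv_X(\eta)\cdot\gamma\leq0$ for all non-zero rational forms $\eta$ of positive degree, then $\Omega_X^{[1]}$ is $\gamma$-semistable.
\end{lem}

\begin{proof}
Let $\mathcal F\subseteq\Omega^{[1]}_X$ be a subsheaf of rank $q\geq1$, and let $\eta$ span $\bigwedge^q\mathcal F$ at the generic point. Then $(\bigwedge^q\mathcal F)^{**}$ embeds into $\OO_X(\dv_X(\eta))$. Hence $c_1(\mathcal F)\cdot\gamma\leq\dv_X(\eta)\cdot\gamma\leq0$, while $\Omega_X^{[1]}$ has slope zero.
\end{proof}

\section{Adding an ample divisor}\label{sec:ample}

In this section we prove Theorem \ref{thm:B}(i). Fix an effective very ample divisor $H$ on $X$.

\begin{pro}\label{pro:ample}
If there is no neutral class over $U$, then $H$ is controlled.
\end{pro}

\begin{proof}
\emph{Step 1.} Let $0\neq D\in\Mov(X)$. We claim that $D+\xi$ is big for some $\xi\in\mathcal C$.

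Otherwise the convex set $D+\mathcal C$ is disjoint from the open convex cone of big classes. Then there are $0\neq\gamma\in N_1(X)_\R$ and $s\in\R$ with
$$(D+\xi)\cdot\gamma\leq s<G\cdot\gamma\quad\text{for all }\xi\in\mathcal C\text{ and all big }G.$$
Rescaling $G$ shows that $\gamma$ is movable and that $s\leq0$. Rescaling $\xi$ shows that $\gamma$ is non-positive on $\mathcal C$. Taking $\xi=0$ gives $D\cdot\gamma\leq0$, so $D\cdot\gamma=0$ because $D$ is pseudoeffective. By Lemma \ref{lem:V} we have $V\cdot\gamma=0$. By Theorem \ref{thm:forms} and Lemma \ref{lem:semistable}, the sheaf $\Omega_X^{[1]}$ is $\gamma$-semistable. So $\gamma$ is neutral over $U$, a contradiction.

\medskip

\emph{Step 2.} Fix a norm on $N^1(X)_\R$, and let $\Sigma$ be the compact set of unit vectors in $\Mov(X)$. By Step 1 and Kodaira's lemma, for each $D_0\in\Sigma$ we can write
$$D_0+\xi_0\equiv2\delta_0H+F_0\quad\text{with }\xi_0\in\mathcal C,\ \delta_0>0\text{ and }F_0\geq0.$$
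The classes $D$ for which $D-D_0+\delta_0H$ is ample form an open neighbourhood of $D_0$. Finitely many of these neighbourhoods cover $\Sigma$; let $(D_j,\xi_j,\delta_j,F_j)$ be the corresponding data. The classes $\xi_j-F_j$ are controlled by Lemma \ref{lem:V}, and we choose one constant $c$ which works for all of them.

Let $\varphi\colon X\dashrightarrow Y$ be any model. By Lemma \ref{lem:d}(iii) there is an ample class $N$ on $Y$ such that $D=\varphi^*N$ lies in $\Sigma$. Choose $j$ such that $D-D_j+\delta_jH$ is ample. We have
$$\delta_jH\equiv D+(\xi_j-F_j)-(D-D_j+\delta_jH).$$
By Lemma \ref{lem:d}(i)--(iii), for all $E$ this implies
$$\delta_j\,d_Y(E,H)\leq d_Y(E,\xi_j-F_j)\leq c\,A_Y(E).$$
Thus $H$ is controlled, with the constant $c/\min_j\delta_j$.
\end{proof}

The next proof is the comparison of local and global volumes from \cite{HQZ25}, applied to $H$ in place of a big boundary.

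\begin{pro}\label{pro:volume}
If $H$ is controlled, then there is $v_0>0$ such that $\hvol(y,Y)\geq v_0$ for all models $Y$ and all closed points $y\in Y$.
\end{pro}

\begin{proof}
For $G\in|mH|$, Lemma \ref{lem:d}(ii) gives
$$\ord_E(G_Y)=\ord_E(G)+m\,d_Y(E,H).$$
By Lemma \ref{lem:order}, by \eqref{eq:mono} and by the assumption, this is at most $cm\,A_Y(E)$, where $c>0$ is independent of $m$, $G$, $Y$ and $E$. So the pair $(Y,\frac1{cm}G_Y)$ is log canonical.

Let $v$ be a valuation centred at $y$ with $A_Y(v)<\infty$. Then $v(G_Y)\leq cm\,A_Y(v)$ for all $G\in|mH|$. Take $m$ such that $mH_Y$ is Cartier, and trivialise $\OO_Y(mH_Y)$ near $y$. With $\lambda=cm\,A_Y(v)+1$, the last inequality says that the composite map
$$H^0(X,\OO_X(mH))\subseteq H^0(Y,\OO_Y(mH_Y))\longrightarrow\OO_{Y,y}/\mathfrak a_\lambda(v)$$
is injective. Comparing dimensions as $m\to\infty$ gives $H^n\leq c^nA_Y(v)^n\vol(v)$. We take $v_0=H^n/c^n$.
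\end{proof}

\begin{thm}\label{thm:perturb}
Assume that $H$ is controlled. Then there is a rational number $\varepsilon>0$ such that $(X,\Delta+\varepsilon H)$ is klt, and every sequence of flips and divisorial contractions of an MMP over $U$ is a sequence of steps of a $(K_X+\Delta+\varepsilon H)$-MMP.
\end{thm}

\begin{proof}
\emph{Step 1.} We first fix the constants. Choose $c>0$ such that $d_Y(E,H)\leq c\,A_Y(E)$ for all $Y$ and $E$. Let $r$ and $a$ be given by Proposition \ref{pro:volume} and Theorem \ref{thm:XZ}, and let $k$ be a positive integer such that $k\Delta$ is integral. Then $rk(K_Y+\Delta_Y)$ is Cartier on every model $Y$. Hence all log discrepancies of all pairs $(Y,\Delta_Y)$ lie in $\frac1{rk}\Z$.

\medskip

\emph{Step 2.} Let $Y$ be a model, and let $f\colon Y\to Z$ be a birational $(K_Y+\Delta_Y)$-negative extremal contraction over $U$. Let $Y'\to Z$ be its flip if $f$ is small, and put $Y'=Z$ otherwise. For a curve $C$ contracted by $f$, set
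$$\lambda=\frac{H_Y\cdot C}{-(K_Y+\Delta_Y)\cdot C}\in\Q.$$
We claim that
\begin{equation}\label{eq:lambda}
\lambda\leq rkca.
\end{equation}
We may assume that $\lambda>0$. By the contraction theorem, $H_Y+\lambda(K_Y+\Delta_Y)$ is the pullback of a $\Q$-Cartier divisor on $Z$. Its transform on $Y'$ is the pullback of the same divisor. So $d_Y(E,\cdot)$ and $d_{Y'}(E,\cdot)$ agree on $H+\lambda(K_X+\Delta)$. By Lemma \ref{lem:d}(iv), this means that
\begin{equation}\label{eq:step}
\lambda\big(A_{Y',\Delta_{Y'}}(E)-A_{Y,\Delta_Y}(E)\big)=d_{Y'}(E,H)-d_Y(E,H)\quad\text{for all }E.
\end{equation}

Pick a closed point $z\in Z$ over which $f$ is not an isomorphism, and a closed point $y'\in Y'$ above $z$. By Theorem \ref{thm:XZ}(ii) there is a prime divisor $E$ with centre $y'$ and $A_{Y'}(E)\leq a$. For this $E$, the difference of log discrepancies in \eqref{eq:step} is positive by \cite[Lemma 3.38]{KM98}, hence it is at least $1/rk$ by Step 1. On the other hand, $d_Y(E,H)\geq0$ by Lemma \ref{lem:d}(i), and $Y'$ is a model. Therefore
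$$\frac{\lambda}{rk}\leq d_{Y'}(E,H)\leq c\,A_{Y'}(E)\leq ca,$$
which is \eqref{eq:lambda}.

\medskip

\emph{Step 3.} Choose a rational number $0<\varepsilon<1/(rkca)$ such that $(X,\Delta+\varepsilon H)$ is klt. In the situation of Step 2, the divisor $K_Y+\Delta_Y+\varepsilon H_Y$ is numerically equivalent over $Z$ to $(1-\varepsilon\lambda)(K_Y+\Delta_Y)$, and $1-\varepsilon\lambda>0$. Thus $f$ is also a negative extremal contraction for $K_Y+\Delta_Y+\varepsilon H_Y$, with the same flip if $f$ is small. The theorem follows by induction on the number of steps.
\end{proof}

\section{Termination}\label{sec:termination}

Theorem \ref{thm:perturb} deals with birational steps only. In order to count all programmes we also need to bound the number of Mori fibrations. For this we use Birkar's theorem \cite{Bir21}: for given $n$ and $\delta>0$, the $\delta$-log canonical Fano varieties of dimension at most $n$ form a bounded family.

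\begin{pro}\label{pro:fibre}
Assume that some model $\varphi\colon X\dashrightarrow Y$ has infinitely many $(K_Y+\Delta_Y)$-negative extremal contractions of fibre type over $U$. Then there is a neutral class over $U$.
\end{pro}

\begin{proof}
\emph{Step 1.} Let $f_j\colon Y\to T_j$ be such contractions, belonging to distinct rays. Then $\rho(Y)\geq2$, so $\dim T_j>0$. The curves contracted by $f_j$ cover $Y$ and span a single ray, hence every effective divisor is $f_j$-nef. In particular, $-K_Y$ is $f_j$-ample.

The variety $Y$ is $\delta$-log canonical for some $\delta>0$, so a general fibre $F_j$ of $f_j$ is a $\delta$-log canonical Fano variety. By boundedness, there are integers $m$ and $b$ such that for all $j$ the sheaf $\OO_{F_j}(1)=\OO_{F_j}(-mK_{F_j})$ is a very ample line bundle of degree at most $b$. Let $C_j\subseteq F_j$ be a curve cut out by general hyperplanes. It lies in the smooth loci of $Y$ and of $F_j$, and such curves sweep out a dense subset of $Y$. Its class is therefore movable, and
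\begin{equation}\label{eq:degrees}
0\leq\Delta_Y\cdot C_j<-K_Y\cdot C_j\leq b.
\end{equation}
It follows that the degrees of the components of $\Delta_Y$ on the curves $C_j$ are bounded as well.

\medskip

\emph{Step 2.} On the smooth locus of $F_j$, the bundle $\Omega^1_{F_j}(2)$ is globally generated, and
$$T_{F_j}\simeq\Omega_{F_j}^{\dim F_j-1}\otimes\OO_{F_j}(-K_{F_j}).$$
Hence $T_{F_j}|_{C_j}\otimes\OO_{C_j}(2n)$ is nef. The bundle $T_Y|_{C_j}$ is an extension of a trivial bundle by $T_{F_j}|_{C_j}$, so $T_Y|_{C_j}\otimes\OO_{C_j}(2n)$ is nef, and so are its exterior powers. Consequently, a line bundle with a non-zero map to $\Omega^q_Y|_{C_j}$ has degree at most $2nqb$.

Let $\eta$ be a non-zero rational $q$-form. After moving $C_j$ in its family, the inclusion $\OO_Y(\dv_Y(\eta))\to\Omega_Y^{[q]}$ has non-zero restriction to $C_j$. Thus
\begin{equation}\label{eq:formdegrees}
\dv_Y(\eta)\cdot C_j\leq2n^2b\quad\text{for all }j.
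\end{equation}

\medskip

\emph{Step 3.} The classes $[C_j]$ are distinct points of a lattice in $N_1(Y)_\R$, so their norms tend to infinity. Let $N_j$ be the pullback of an ample class on $T_j$, scaled to have norm one. After passing to a subsequence, $[C_j]/\|[C_j]\|$ converges to a non-zero movable class $\gamma_Y$, and $N_j$ converges to a non-zero nef class $N$. We have $N\cdot\gamma_Y=0$.

Define $\gamma\in N_1(X)_\R$ by $D\cdot\gamma=D_Y\cdot\gamma_Y$. This class is movable, and it is non-zero because $\varphi_*$ is surjective. Step 1 and the fact that the curves $C_j$ are contracted over $U$ give $V\cdot\gamma=0$. By \eqref{eq:formdegrees} and Lemma \ref{lem:semistable}, the sheaf $\Omega_X^{[1]}$ is $\gamma$-semistable. Finally, $\varphi^*N\cdot\gamma=0$, and $0\neq\varphi^*N\in\Mov(X)$ by Lemma \ref{lem:d}(iii).
\end{proof}

The following theorem, together with Proposition \ref{pro:ample} and Theorem \ref{thm:perturb}, proves Theorem \ref{thm:B}.

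\begin{thm}\label{thm:main}
If there is no neutral class over $U$, then every MMP over $U$ terminates, and there are only finitely many of them.
\end{thm}

\begin{proof}
By Proposition \ref{pro:ample} and Theorem \ref{thm:perturb}, the birational steps of any MMP over $U$ are steps of an MMP for a fixed klt pair $(X,\Delta+\varepsilon H)$ with big boundary. They terminate by Theorem \ref{thm:big}.

Let $Y$ be a model. The pair $(Y,\Delta_Y+\varepsilon H_Y)$ is klt with big boundary, so this boundary is $\Q$-linearly equivalent to the sum of a klt boundary and an ample $\Q$-divisor. By the cone theorem, there are only finitely many $(K_Y+\Delta_Y+\varepsilon H_Y)$-negative extremal rays. Hence only finitely many birational steps of an MMP over $U$ start from $Y$. By Proposition \ref{pro:fibre}, only finitely many Mori fibrations over $U$ do.

So the rooted tree of all finite sequences of steps is finitely branching and has no infinite path. It is finite by K\H{o}nig's lemma.
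\end{proof}

Theorem \ref{thm:A} is the special case of the next result in which $U$ is a point.

\begin{cor}\label{cor:forms}
Assume that \eqref{eq:forms} holds with a Cartier divisor $A$ which is ample over $U$. Then there is no neutral class over $U$. Hence every MMP over $U$ terminates, and there are only finitely many of them.
\end{cor}

\begin{proof}
A non-zero section in \eqref{eq:forms} extends to an injection
$$\OO_X(A-mK_X-B)\longrightarrow\big((\Omega_X^1)^{\otimes p}\big)^{**}.$$
Suppose that $\gamma$ is neutral over $U$. The target is $\gamma$-semistable of slope zero by Theorem \ref{thm:tensor}. Since $mK_X+B\in V$, we obtain $A\cdot\gamma\leq0$.

Choose a Cartier divisor $M$ on $U$ such that $A+\pi^*M$ is ample. An ample class lies in the interior of the pseudoeffective cone, and $\gamma$ is a non-zero functional which is non-negative on this cone. Thus $A\cdot\gamma=(A+\pi^*M)\cdot\gamma>0$, a contradiction.
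\end{proof}

\begin{rem}
Every negative extremal ray is spanned by a rational curve, so every $(K_X+\Delta)$-MMP is an MMP over the Albanese variety of $X$. In Theorem \ref{thm:A} it is therefore enough that $A$ be ample over the Albanese variety.
\end{rem}

\section{Uniruled varieties}\label{sec:uniruled}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Corollary \ref{cor:forms} and Theorem \ref{thm:B}, it suffices to verify \eqref{eq:forms}. Fix an ample Cartier divisor $A$ on $X$.

In case (i), the divisor $-\mu^*K_X$ is $f$-big and $K_T$ is big, so $kf^*K_T-\mu^*K_X$ is big for some positive integer $k$. For $\ell$ large and divisible we get
$$H^0\big(X',\OO_{X'}(k\ell f^*K_T-\ell\mu^*K_X-\mu^*A)\big)\neq0.$$
Let $d=\dim T$. Pulling back forms embeds $\OO_{X'}(k\ell f^*K_T)$ into $(\Omega^1_{X'})^{\otimes dk\ell}$. Now restrict to the open subset of $X_{\mathrm{reg}}$ over which $\mu$ is an isomorphism. Its complement has codimension at least two, so \eqref{eq:forms} holds with $p=dk\ell$, $m=-\ell$ and $B=0$.

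In case (ii), the assumption means that the tautological bundle on $\PS(\bigwedge^qT_X)$ is big. By Kodaira's lemma, $\Sym^k(\bigwedge^qT_X)\otimes\OO_X(-A)$ has a non-zero section for some $k\geq1$. We have $\bigwedge^qT_X\simeq\Omega_X^{n-q}\otimes\OO_X(-K_X)$, where $n=\dim X$, and symmetric and exterior powers are direct summands of tensor powers. So \eqref{eq:forms} holds with $p=k(n-q)$, $m=-k$ and $B=0$.
\end{proof}

\begin{exa}\label{exa:product}
Let $T$ be a projective manifold of general type and $F$ a Fano manifold, both of positive dimension. Let $X$ be obtained from $T\times F$ by any sequence of blow-ups along smooth centres which do not dominate $T$. Then $K_X$ is negative on the transform of a general complete intersection curve in a general copy of $F$, and positive on the transform of such a curve in a general copy of $T$. Thus neither $K_X$ nor $-K_X$ is pseudoeffective. Theorem \ref{thm:C}(i) applies to every klt pair on $X$.
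\end{exa}

\begin{exa}
Let $T$ be any projective manifold, let $\mathcal L$ be an ample line bundle on $T$, and put $X=\PS(\OO_T\oplus\mathcal L)$. The line bundle $T_{X/T}\subseteq T_X$ corresponds to the sum of the two distinguished sections, one of which is nef and big. Hence $\Sym^kT_X\otimes\OO_X(-A)$ has a non-zero section for $A$ ample and $k\gg0$. As in the proof of Theorem \ref{thm:C}(ii), every klt pair on $X$ satisfies \eqref{eq:forms}.
\end{exa}

\begin{rem}\label{rem:limits}
The blow-up of $\PS^2$ in nine very general points has infinitely many $(-1)$-curves. So some hypothesis is necessary for parts (i) and (iii) of Theorem \ref{thm:B}, and a proof of termination in general cannot go through these statements.

If $X$ is smooth, $\Delta=0$ and $K_X$ is pseudoeffective, then \eqref{eq:forms} forces $K_X$ to be big, because torsion-free quotients of $(\Omega^1_X)^{\otimes p}$ have pseudoeffective determinant \cite{CP11,CP19}. For manifolds without boundary, the new cases of Theorem \ref{thm:A} are therefore uniruled. Termination in the presence of a neutral class remains open in general.
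\end{rem}

\end{document}
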